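\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,algorithm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\out}{\operatorname{out}}

\title{The Spectral Radius of a Partially Dynamic Directed Graph\\ in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of maintaining the spectral radius of a weighted directed graph, that is, the Perron eigenvalue of a nonnegative matrix, while the graph changes. Previous algorithms either spend polynomial time per update or require a positive semidefinite matrix.

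Our main result is a pair of deterministic algorithms, one for edge insertions and one for edge deletions, that maintain a $1+\eps$ approximation over $m$ updates in $m^{1+o(1)}/\eps^2$ total time. They make no assumption on connectivity, spectral gap or the conditioning of the eigenvectors. For constant $\eps$ their running time is optimal up to the $m^{o(1)}$ factor.

We also show that the result cannot be extended much further. Under the OMv conjecture, $m^{1-o(1)}/\eps$ total time is necessary, and subpolynomial update time is impossible once insertions and deletions are mixed. Unconditionally, explicitly maintaining an approximate Perron \emph{vector} takes $\Omega(m^2)$ time.
\end{abstract}

\section{Introduction}

The spectral radius $\rho$ of a weighted directed graph is the largest modulus of an eigenvalue of its adjacency matrix. By the Perron--Frobenius theorem it is itself an eigenvalue, and it measures how fast the total weight of walks grows with their length. It determines whether Katz centrality is defined, whether a Leontief economy is productive~\cite{AJSS19}, and where the mean-field epidemic threshold of a network lies~\cite{LWV13}. Here we ask how quickly $\rho$ can be maintained when the graph changes.

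An \emph{incremental} algorithm supports edge insertions. A \emph{decremental} algorithm supports edge deletions and weight decreases. We call both \emph{partially dynamic}, in contrast to \emph{fully dynamic} algorithms, which support all of these updates. A \emph{$1+\eps$ approximation} is a number $\tilde\rho$ with $\rho\le\tilde\rho\le(1+\eps)\rho$.

Two approaches to dynamic eigenvalues are known. The first is algebraic. Frandsen and Sankowski~\cite{FS11} maintain the characteristic polynomial of an $n\times n$ matrix with roughly $n^2$ operations per update. For symmetric matrices, dynamic matrix inversion~\cite{San04,BNS19} maintains a $1+\eps$ approximation of the top eigenvalue in $O(n^{1.407}/\mathrm{poly}(\eps))$ time per entry update (see~\cite{AS25}). On sparse graphs neither bound beats running the static algorithm of Ahmadinejad et al.~\cite{AJSS19} after every update. That algorithm takes almost-linear time when the Perron vectors are polynomially conditioned.

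The second approach is the power method. Adil and Saranurak~\cite{AS25} asked whether the maximum eigenvalue of a matrix can be maintained up to a multiplicative error in polylogarithmic time per changed entry. They showed that it can for positive semidefinite matrices whose eigenvalues only decrease, against an oblivious adversary. Their analysis relies on an orthogonal eigenbasis, which directed graphs lack.

The directed problem is also hard for a combinatorial reason. Since $\rho=0$ exactly when the graph is acyclic, any approximation detects cycles. Incremental cycle detection was solved in almost-linear time only recently, by Chen et al.~\cite{CKLMP24}, as a special case of minimum-cost flow. That result, however, optimizes over single cycles, whereas $\rho$ depends on a sum over exponentially many walks. To our knowledge, subpolynomial update time was not known for the spectral radius of a directed graph under either insertions or deletions. We obtain it in both settings.

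\subsection{Our contributions}

Throughout, $m$ is an upper bound on the number of vertices, edges and updates. Edge weights lie in $[1,W]$, and both $W$ and $1/\eps$ are at most polynomial in $m$.

\subsubsection{Maintaining the Eigenvalue}

Our main results are proved in \cref{sec:inc,sec:dec}.

\begin{restatable}{theorem}{thminc}\label{thm:inc}
There is a deterministic incremental algorithm that maintains a $1+\eps$ approximation of the spectral radius of a weighted directed graph in $m^{1+o(1)}/\eps^2$ total time.
\end{restatable}

\begin{restatable}{theorem}{thmdec}\label{thm:dec}
There is a deterministic decremental algorithm that maintains a $1+\eps$ approximation of the spectral radius of a weighted directed graph in $m^{1+o(1)}/\eps^2$ total time.
\end{restatable}

For partially dynamic nonnegative matrices, these theorems answer the question of~\cite{AS25} with subpolynomial in place of polylogarithmic update time. They need no symmetry and hold against an adaptive adversary. They do not cover general positive semidefinite matrices.

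Both algorithms are local searches driven by the data structures developed for dynamic minimum-cost flow~\cite{CKLMP24,BCK24}. The flow algorithms themselves do not apply, since they need a sum of convex functions of individual edge flows. The classical variational formula~\cite{Par64,DV75} writes $\log\rho$ as a maximum over circulations of an entropy. That entropy has a term for every edge and a term for every vertex, and the two kinds curve in \emph{opposite} directions.

We observe that the local search does not need each term to be convex. It needs only that an improving direction exists, and that the gradient changes locally and slowly. The Perron vectors supply the direction. The slack of $\eps$ in the answer lets us shorten the steps enough to keep the gradient stable.

We complement the algorithms by showing that a polynomial dependence on $1/\eps$ is unavoidable under the online matrix-vector (OMv) conjecture~\cite{HKNS15}.

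\begin{restatable}{theorem}{thmomv}\label{thm:omv}
Fix $c\in(0,1/2]$ and $\delta>0$, and let $\eps=m^{-c}$. Unless the OMv conjecture fails, no incremental or decremental algorithm maintains a $1+\eps$ approximation of the spectral radius in $O(m^{1-\delta}/\eps)$ total time, even if all weights are $1$ or $2$.
\end{restatable}

A factor of $1/\eps$ separates our upper and lower bounds, and we leave this gap open.

\subsubsection{Maintaining the Eigenvector}

Our algorithms work with implicitly represented vectors. The next theorem shows that the Perron vector itself cannot be kept in memory at comparable cost.

\begin{restatable}{theorem}{thmvec}\label{thm:vec}
There is a sequence of $m$ insertions with weights in $\{1,10\}$ on which any algorithm that explicitly maintains the $\ell_1$-normalized left Perron vector, up to $\ell_1$ error $1/3$, takes $\Omega(m^2)$ time. The same holds for deletions.
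\end{restatable}

\subsection{Related Work}

The scheme of taking many small steps along approximate min-ratio cycles is due to Chen et al.~\cite{CKLPPS22}, as is the power barrier that we use in \cref{sec:inc}. Van den Brand, Liu and Sidford~\cite{BLS23} adapted the scheme to insertions, and \cite{CKLMP24} gave a deterministic data structure for it. Van den Brand et al.~\cite{BCK24} handled deletions by moving to the dual and using min-ratio cuts. We follow this division between primal and dual and use both data structures as black boxes. Our contribution is the two potential functions and their analysis. The exponential penalty in the second one is standard in multiplicative-weights methods~\cite{PST95}. Recent work in the same line includes new maximum flow algorithms~\cite{Li26,LW26} and partially dynamic single-source shortest paths~\cite{CLMW26}.

PageRank is the Perron vector of a stochastic matrix, so its eigenvalue is always $1$. Its dynamic maintenance was studied by Bahmani et al.~\cite{BCG10} and Jayaram et al.~\cite{JLMOS24}. Our lower bounds use two devices from the latter paper: geometrically growing weights, which let the newest edges outweigh all earlier ones, and two large stars that are fed in alternation.

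\subsection{Impossibility of Fully Dynamic and Worst-Case Bounds}

The restriction to amortized, partially dynamic bounds is necessary, by a standard reduction~\cite{HKNS15}. Represent an $n\times n$ Boolean matrix $M$ by edges from its rows to its columns. Given Boolean vectors $u,v$, insert edges from a hub to the rows in $u$, and from the columns in $v$ to the hub. Then $\rho>0$ if and only if $u^\top Mv>0$. Each pair $u,v$ costs $O(n)$ updates, and $m=O(n^2)$. Under OMv, therefore, no fully dynamic algorithm with any finite approximation factor has update time $O(m^{1/2-\delta})$. The same holds for the worst-case update time of a partially dynamic algorithm, whose updates can be rolled back.

\subsection{Organization of the Paper}

\cref{sec:prelim} collects facts about nonnegative matrices and states the two data structures. \cref{sec:lb} proves the lower bounds. \cref{sec:inc} presents the incremental algorithm, and \cref{sec:dec} the decremental one.

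\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a directed graph with $n\le m$ vertices and weights $w_e\in[1,W]$. Loops and parallel edges are allowed. We write $\out(i)$ for the set of edges leaving $i$. The entry $A_{ij}$ of the adjacency matrix is the total weight of the edges from $i$ to $j$, and $\rho=\rho(A)$. Either $\rho=0$ or $1\le\rho\le mW$.

We assume that $\eps\le1/10$ and that $m$ exceeds a sufficiently large constant. Logarithms are natural unless a base is shown. Running times are for a real RAM that evaluates $\exp$ and $\log$ in constant time. We fix
\[
N=(mW/\eps)^{10},\qquad Y=4m\log N,
\]
and note that $\log N=O(\log m)$.

\begin{lemma}\label{lem:scaling}
(a) If $Ax\le\lambda x$ for some $x>0$, then $\rho\le\lambda$.

(b) Let $\lambda\ge1/2$ and $1/N\le\eta\le1$. If $\rho\le\lambda e^{-\eta}$, then there is $y\in[0,Y]^V$ such that every vertex $i$ satisfies
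\[
\sum_{e=(i,j)\in\out(i)}w_e\,e^{y_j-y_i}\le\lambda .
\]
\end{lemma}
\begin{proof}
Part (a) is the Collatz--Wielandt bound. For (b), let $x=(I-A/\lambda)^{-1}\mathbf 1=\sum_{k\ge0}(A/\lambda)^k\mathbf 1$. Then $x\ge\mathbf 1$ and $Ax\le\lambda x$. Every eigenvalue of $I-A/\lambda$ has modulus at least $1-e^{-\eta}\ge1/(2N)$, so the determinant has modulus at least $(2N)^{-n}$. Every row has $\ell_1$ norm at most $N$, so every cofactor has modulus at most $N^n$. Hence $x_i\le nN^n(2N)^n\le N^{4m}$, and we take $y_i=\log x_i$.
\end{proof}

\begin{observation}\label{obs:layers}
Suppose that $V$ is partitioned into $V_0,\dots,V_{D-1}$ and that every edge leaving $V_k$ enters $V_{(k+1)\bmod D}$. Then $\rho^D$ is the spectral radius of the $V_0\times V_0$ block of $A^D$.
\end{observation}

Indeed, $A^D$ is block diagonal. Its blocks are the cyclic rotations of one product of $D$ matrices, so they have the same nonzero eigenvalues.

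\paragraph{Data Structures.}
The next two theorems concern graphs with $O(m)$ vertices and edges, and take parameters $\kappa,\xi\in(0,1)$. These parameters and all lengths and capacities must lie in $[1/U,U]$, and all gradients in $[-U,U]$, where $U=2^{\mathrm{polylog}\,m}$. Both data structures are deterministic. For some $\gamma=m^{o(1)}$ with $\gamma\ge1$, initialization takes time $\gamma m$, each operation takes amortized time $\gamma$, and $t$ calls to \textsc{Cycle} or \textsc{Cut} return at most $\gamma(t+m)$ edges in total. Circulations may take negative values.

\begin{theorem}[{\cite[Section 3]{CKLMP24}; see also \cite[Theorem 5.2]{KMPS26}}]\label{thm:cycle}
Let every arc $a$ of a directed graph have a length $\ell_a$ and a gradient $g_a$. One can implicitly maintain a circulation $c$, initially zero, under the following operations.
\begin{itemize}
\item Insert an arc with zero flow, or change the length and gradient of an arc that was just returned.
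\item \textsc{Cycle}: either certify that $\sum_ag_a\Delta_a\ge-\gamma\kappa\sum_a\ell_a|\Delta_a|$ for every circulation $\Delta$, or add to $c$ a circulation $\Delta$ with $\sum_ag_a\Delta_a\le-\kappa\xi$ and $\sum_a\ell_a|\Delta_a|\le\xi$. In the second case, return a set of arcs with their flows. It includes every arc whose flow has changed by more than $\xi/\ell_a$ since the arc was inserted or last returned.
\end{itemize}
\end{theorem}

This is the cited min-ratio cycle solver with quality $\kappa$, accuracy $\xi$ and step size $\kappa\xi$.

\begin{theorem}[{\cite[Definition 5.2 and Theorem 5.4]{BCK24}}]\label{thm:cut}
Let every edge $a=(i,j)$ of a graph have a capacity $u_a$ and a gradient $g_a$. For $\Delta\in\R^V$ write $d_a=\Delta_j-\Delta_i$. One can implicitly maintain a vector $y\in\R^V$, with a given initial value, under the following operations.
\begin{itemize}
\item Insert or delete an edge, or read a coordinate of $y$.
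\item \textsc{Cut}: either certify that $\sum_ag_ad_a\ge-\gamma\kappa\sum_au_a|d_a|$ for every $\Delta$, or add to $y$ a vector $\Delta$ with $\sum_ag_ad_a\le-\kappa\xi$ and $\sum_au_a|d_a|\le\xi$. In the second case, return a set of edges. It includes every edge for which $y_j-y_i$ has changed by more than $\xi/u_a$ since the edge was inserted or last returned.
\end{itemize}
\end{theorem}

In the notation of~\cite{BCK24}, the vertex gradient is $\sum_{a=(i,j)}g_a(\mathbf 1_j-\mathbf 1_i)$. The operation \textsc{Cut} toggles the current cut if its reported ratio is at most $-\kappa$, and certifies otherwise. The parameter $\xi$ is obtained by rescaling $y$.

\section{Lower Bounds}\label{sec:lb}

Both constructions use paths along which weights multiply. In this way bounded edge weights give each round far more influence than all lighter rounds together.

\subsection{Lower Bound for Maintaining the Eigenvalue}

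In the OuMv problem we are given an $n\times n$ Boolean matrix $M$ and then $n$ pairs $(u,v)$ of Boolean vectors. We must decide whether $u^\top Mv>0$ before seeing the next pair. Under the OMv conjecture, no algorithm with error probability at most $1/3$ does this in time $O(n^{3-\delta})$, for any $\delta>0$~\cite{HKNS15}.

\thmomv*
\begin{proof}
Let $m=\lceil Cn^2\log n\rceil$ for a large constant $C$, and set
\[
b=\lceil\log_2(2n^4)\rceil,\qquad K=2^b,\qquad k=\lfloor1/(10b\eps)\rfloor,\qquad L=bk .
\]
Since $1/\eps\le\sqrt m$, we have $1\le k\le n$ for large $n$. We split the pairs into batches of $k$ and build a new graph for each batch.

The graph has a hub $h$, a vertex for each row and each column of $M$, and an edge from row $i$ to column $j$ whenever $M_{ij}=1$. For each $r\in[k]$ it has a path from $h$ to a vertex $s_r$ and a path from a vertex $t_r$ to $h$. Each of these paths has $L$ edges, exactly $br$ of which have weight $2$. All other edges have weight $1$, so the weights on each path multiply to $K^r$. In round $r$ we receive $(u_r,v_r)$. We insert edges from $s_r$ to the rows in $u_r$, and from the columns in $v_r$ to $t_r$. The graph never has more than $m$ vertices or edges.

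Apply \cref{obs:layers} with $V_0=\{h\}$. After round $r$,
\[
\rho^{2L+3}=\sum_{r',r''\le r}K^{r'+r''}\,u_{r'}^\top Mv_{r''} .
\]
If $u_r^\top Mv_r>0$, this is at least $K^{2r}$. Otherwise it is at most $k^2n^2K^{2r-1}\le K^{2r}/2$. Since $\eps\le1/(4L+6)$, we have $1+\eps<2^{1/(2L+3)}$, so a $1+\eps$ approximation distinguishes the two cases.

In the decremental setting we start with all possible edges from the $s_r$ to the rows and from the columns to the $t_r$. We run the rounds in the order $r=k,\dots,1$. In round $r$ we delete those edges of $s_r$ and $t_r$ that lie outside $u_r$ and $v_r$, read the estimate, and delete the remaining ones. The same formula holds, with all-ones vectors for the indices below $r$.

There are $O(n/k)$ batches, so the total time is $O(nb\,m^{1-\delta})$. This is $O(n^{3-\delta})$ even after taking the majority of $O(\log n)$ copies of a randomized algorithm.
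\end{proof}

\subsection{Lower Bound for Maintaining the Eigenvector}

\thmvec*
\begin{proof}
Take vertices $v_0,\dots,v_k$, with a loop of weight $1$ at $v_0$. Add two stars with centers $c_0$ and $c_1$, each with unit edges to $k$ leaves. In round $r=1,\dots,k$, insert $(v_{r-1},v_r)$ with weight $10$ and $(v_r,c_{r\bmod2})$ with weight $1$. The loop is the only cycle, so $\rho=1$ is a simple eigenvalue.

Scale the left eigenvector $x$ so that $x(v_0)=1$. After round $r$ we have $x(v_j)=10^j$ for $j\le r$. Every vertex in the star of $c_{r\bmod2}$ has value in $[10^r,1.02\cdot10^r]$, and every vertex in the other star has value at most $0.102\cdot10^r$. For $k\ge30$ it follows that $k\,10^r\le\|x\|_1\le1.2k\,10^r$.

Thus in every round $r\ge2$, each of the $2k$ leaves changes its normalized value by at least $0.7/k$. If an algorithm changed fewer than $k$ of these coordinates, its errors before and after the round would sum to more than $0.7>2/3$. It therefore makes $\Omega(k^2)$ changes, while $m=O(k)$. Reversing the sequence gives the claim for deletions.
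\end{proof}

\section{An Almost-Linear Incremental Algorithm}\label{sec:inc}

We first design a test for a fixed threshold $\lambda\in[1/2,2mW]$. After each insertion the test either \emph{waits}, which guarantees $\rho<\lambda e^{2\eps}$, or \emph{fires} and stops, which guarantees $\rho>\lambda e^{-\eps}$.

\paragraph{Setup.}
Build a graph $\hat G$ with two vertices $i^-,i^+$ for every $i\in V$. It has an arc $i$ from $i^-$ to $i^+$, and for every edge $e=(i,j)$ an arc $e$ from $i^+$ to $j^-$. We maintain a circulation $c$ on $\hat G$ and set
\[
f_e=c_e+1/N,\qquad f_i=c_i+m/N .
\]
The offsets make $f$ positive on a new arc. The restriction of $c$ to $E$ is a circulation of $G$, and
\begin{equation}\label{eq:defect}
\sigma_i:=f_i-\sum_{e\in\out(i)}f_e=\frac{m-|\out(i)|}{N}\in[0,m/N].
\end{equation}

Let $\alpha=1/\log_2N$ and $\beta(t)=t^{-\alpha}/\alpha$. We decrease the potential $\Phi=\sum_a\phi_a(f_a)$, where
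\[
\phi_e(t)=t\log\frac{\lambda t}{w_e}+\beta(t),\qquad \phi_i(t)=-t\log t+\beta(t).
\]
Note that $\phi_i$ is not convex. The length function and the parameters are
\[
\ell(t)=t^{-1-\alpha}+\eps,\qquad \kappa=\frac1{4\gamma},\qquad \xi=\frac{\kappa\eps}{100},\qquad T=\Big\lceil\frac{14m\log_2N}{\kappa\xi}\Big\rceil .
\]
Each arc has a recorded value $\bar f_a$. The data structure of \cref{thm:cycle} stores its length $\bar\ell_a=\ell(\bar f_a)$ and its gradient $\bar g_a=\phi_a'(\bar f_a)$. A \emph{step} is a call to \textsc{Cycle} that changes $c$.

\begin{algorithm}[h]
\caption{The test for threshold $\lambda$, run at the start and after every insertion.}\label{alg:inc}
\begin{enumerate}
\item Insert each new arc $a$ into the data structure, with $\bar f_a=f_a$.
\item Call \textsc{Cycle}. If it certifies, wait for the next insertion.
\item Otherwise, if this was the $T$-th step since the test began, fire.
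\item Set $\bar f_a=f_a$ for every returned arc, update its length and gradient, and go to line 2.
\end{enumerate}
\end{algorithm}

Before every call to \textsc{Cycle} we have $\bar\ell_a|f_a-\bar f_a|\le\xi$ for all $a$. A step changes $f_a$ by at most $\xi/\bar\ell_a\le1$, so $f_a\le T+1\le N/2$ throughout.

\subsection{Properties of the Potential}

The first lemma shows that the recorded values are accurate enough. This is where the term $\eps$ in the length is needed.

\begin{lemma}\label{lem:incstable}
Let $0<\bar t\le N/2$ and $\ell(\bar t)\,|t-\bar t|\le2\xi$. Then $t>0$ and $\ell(t)\ge\ell(\bar t)/2$, and every arc $a$ satisfies $|\phi_a'(t)-\phi_a'(\bar t)|\le\kappa\,\ell(\bar t)/2$.
\end{lemma}
\begin{proof}
For $0<\tau\le N$ we have $\tau^\alpha\le2$, and so $1/\tau\le2\ell(\tau)$. Together with $\ell(\tau)\ge\eps$, this gives
\[
|\phi_a''(\tau)|\le\frac1\tau+2\tau^{-2-\alpha}\le2\ell(\tau)+4\ell(\tau)^2\le\frac{6\ell(\tau)^2}{\eps}.
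\]
It also gives $|t-\bar t|\le4\xi\bar t\le\bar t/100$. Hence every $\tau$ between $t$ and $\bar t$ lies in $(0,N]$, and $\ell(\tau)$ is within a factor $2$ of $\ell(\bar t)$. Integrating, we obtain $|\phi_a'(t)-\phi_a'(\bar t)|\le48\xi\,\ell(\bar t)/\eps\le\kappa\,\ell(\bar t)/2$.
\end{proof}

Next we show that the Perron vectors give an improving direction at \emph{every} point $f$.

\begin{lemma}\label{lem:incwitness}
If $\rho\ge\lambda e^{2\eps}$, then $\hat G$ has a nonzero circulation $f^*\ge0$ such that
\[
\sum_a\phi_a'(f_a)f_a^*\le-\sum_a\ell(f_a)f_a^* .
\]
\end{lemma}
\begin{proof}
Take a strongly connected component with spectral radius $\rho$, and let $l,r>0$ be its left and right Perron vectors. For its edges $e=(i,j)$ and its vertices $i$, set $f_e^*=l_iw_er_j/\rho$ and $f_i^*=l_ir_i$. Set $f^*=0$ elsewhere. The eigenvector equations say that $f^*$ is a circulation. Below, sums over $e=(i,j)$ range over the edges of the component.

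The constants $+1$ in $\phi_e'$ and $-1$ in $\phi_i'$ cancel, and so
\[
\sum_a\phi_a'(f_a)f_a^*=\sum_{e=(i,j)}f_e^*\log\frac{\lambda f_e}{w_ef_i}-\sum_af_a^{-1-\alpha}f_a^* .
\]
Since $w_e=\rho\,(r_i/r_j)(f_e^*/f_i^*)$, we can write
\[
\log\frac{\lambda f_e}{w_ef_i}=\log\frac\lambda\rho+(\log r_j-\log r_i)+\log\frac{f_ef_i^*}{f_if_e^*}.
\]
Multiply by $f_e^*$ and sum over $e$. The first term contributes at most $-2\eps\sum_ef_e^*=-\eps\sum_af_a^*$. The second contributes $0$, because $f^*$ is a circulation. By $\log x\le x-1$, the third contributes at most $\sum_if_i^*\big(\sum_{e\in\out(i)}f_e/f_i-1\big)$, which is nonpositive by \eqref{eq:defect}.
\end{proof}

Finally, the potential cannot decrease indefinitely while $\rho$ is small.

\begin{lemma}\label{lem:inclower}
If $\rho\le\lambda e^{-\eps}$, then $\Phi\ge-1$.
\end{lemma}
\begin{proof}
Take $y$ from \cref{lem:scaling}(b), and for $e=(i,j)$ let $p_e=w_ee^{y_j-y_i}/\lambda$. Then $\sum_{e\in\out(i)}p_e\le1$. Dropping the positive terms $\beta(f_a)$ and using \eqref{eq:defect}, we get
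\[
\Phi\ge\sum_{e=(i,j)}f_e\log\frac{f_e}{p_ef_i}+\sum_{e=(i,j)}f_e(y_j-y_i)-\sum_i\sigma_i\log f_i .
\]
By $\log x\ge1-1/x$, the first sum is at least $\sum_{e=(i,j)}(f_e-p_ef_i)\ge-\sum_i\sigma_i\ge-m^2/N$. Since $c$ is a circulation, only the offsets contribute to the second sum, which is therefore at least $-mY/N$. The third sum is at most $m^2\log N/N$. The claim follows from the choice of $N$.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:inc}}{the incremental theorem}}

\thminc*
\begin{proof}
Consider a step $\Delta$ of \cref{alg:inc}. Every point on the segment from $f$ to $f+\Delta$ is within $2\xi/\bar\ell_a$ of $\bar f_a$ on each arc $a$. By \cref{lem:incstable}, $f$ stays positive, and $\Phi$ changes by at most
\[
\sum_a\bar g_a\Delta_a+\frac\kappa2\sum_a\bar\ell_a|\Delta_a|\le-\frac{\kappa\xi}2 .
\]
A new arc adds at most $1+\beta(1/N)\le3\log_2N$ to $\Phi$ and leaves the other terms unchanged. There are at most $2m$ arcs, so after $T$ steps $\Phi\le6m\log_2N-7m\log_2N<-1$. By \cref{lem:inclower}, the test fires only if $\rho>\lambda e^{-\eps}$.

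Now suppose that $\rho\ge\lambda e^{2\eps}$. By \cref{lem:incstable,lem:incwitness},
\[
\sum_a\bar g_af_a^*\le-\Big(\frac12-\frac\kappa2\Big)\sum_a\bar\ell_af_a^*<-\gamma\kappa\sum_a\bar\ell_af_a^* .
\]
So \textsc{Cycle} cannot certify, and the test does not wait.

We next check that the numbers given to the data structure are in range. We always have $\Phi\le6m\log_2N$, and $\phi_a-\beta\ge-N^2$ on $(0,N]$. Hence $\beta(f_a)\le N^3$, which gives $f_a\ge2^{-O(\log^2m)}$. The test makes at most $T+m+1$ calls to \textsc{Cycle}, so it takes $m^{1+o(1)}/\eps$ time.

To maintain the estimate, let $\lambda_k=e^{(k-2)\eps}$ and begin with the test for $\lambda_0$. When the test for $\lambda_k$ fires, start the test for $\lambda_{k+1}$ on the current graph. At that moment $\lambda_{k+1}<e^{2\eps}\rho\le2mW$, so there are $O(\log(mW)/\eps)$ tests. If test $0$ is waiting, then $\rho<1$, so $\rho=0$ and we output $0$. If test $k\ge1$ is waiting, then $e^{(k-4)\eps}<\rho<e^{k\eps}$, and we output $e^{k\eps}$. Replacing $\eps$ by $\eps/8$ completes the proof.
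\end{proof}

\section{An Almost-Linear Decremental Algorithm}\label{sec:dec}

A deletion can destroy a circulation, but it preserves an inequality $Ax\le\lambda x$. We therefore maintain $y=\log x$ implicitly, and lower $\lambda$ whenever all rows of this inequality are nearly satisfied.

\paragraph{Reducing the Degree.}
Let $D=\lceil\log_2m\rceil+1$. Replace the out-edges of each vertex $i$ by an out-tree rooted at $i$, with unit weights, out-degree at most $2$, and one leaf at depth $D-1$ for each $e\in\out(i)$. Join the leaf of $e=(i,j)$ to $j$ by an edge of weight $w_e$, and apply all updates of $e$ to this edge. The new graph has size $O(m\log m)$. By \cref{obs:layers}, its spectral radius is $\rho^{1/D}$.

It therefore suffices to approximate the spectral radius of the new graph within a factor $e^{\eps/(2D)}$. This costs only polylogarithmic factors. From now on, $G$ has no loops and has out-degree at most $2$, and $m$, $\eps$, $N$ and $Y$ refer to this instance.

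\paragraph{Setup.}
Add a root $o$, and for every $i\in V$ a \emph{root edge} $(o,i)$, which we index by $i$. Root edges do not count towards $A$ or $E$. The state consists of a threshold $\lambda\in[1/2,2W]$ and a vector $y\in\R^{V\cup\{o\}}$. Let $q=(\log N)/\eps$. For $e=(i,j)\in E$ and $i\in V$, define
\[
z_e=\log\frac{w_e}\lambda+y_j-y_i,\qquad s_e=2-z_e,\qquad z_i=y_i-y_o,
\]
\[
R_i=\sum_{e\in\out(i)}e^{z_e},\qquad P_i=\exp\big(q(R_i-1)\big),\qquad P=\sum_{i\in V}P_i .
\]
The potential is
\[
\Psi=P+\sum_{e\in E}\log\frac{2N}{s_e}+\sum_{i\in V}\frac{z_i^2}{Y^2}.
\]
For $e\in\out(i)$, put $f_e=qP_ie^{z_e}$. The gradients $g_a=\partial\Psi/\partial z_a$ and the capacities that we use are
\[
g_e=f_e+\frac1{s_e},\qquad u_e=\sqrt{f_e}+\frac1{s_e},\qquad g_i=\frac{2z_i}{Y^2},\qquad u_i=\frac1Y .
\]
The parameters are $\Lambda=20\log N$, $\kappa=1/(16\gamma\Lambda)$ and $\xi=\kappa/(200q)$. Note that $q\le N$ and $\xi\ge1/N$.

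To \emph{refresh} a vertex $i$, we read $y$ at $i$, at $o$ and at the out-neighbors of $i$. We record the current values of all quantities belonging to $i$ and its out-edges, and we mark recorded values with a bar. We then reinsert the root edge and the out-edges of $i$ into the data structure of \cref{thm:cut}, with capacities $\bar u_a$ and gradients $\bar g_a$. We also maintain $\bar P=\sum_i\bar P_i$. A refresh takes $O(1)$ operations.

\begin{algorithm}[h]
\caption{The decremental algorithm. Initially $y=0$, $\lambda=2W$, and every vertex is refreshed. The procedure is run at the start and after every update.}\label{alg:dec}
\begin{enumerate}
\item If an edge was deleted or its weight was lowered, refresh its tail.
\item If $\bar P\le12m$, set $\lambda\gets\lambda e^{-1/q}$. If now $\lambda<1/2$, output $0$ forever. Otherwise, refresh every vertex and repeat this line.
\item Call \textsc{Cut}. If it certifies, output $(1+\eps)\lambda$ and wait for the next update.
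\item Otherwise, refresh every vertex whose root edge or one of whose out-edges was returned, and go to line 2.
\end{enumerate}
\end{algorithm}

A \emph{step} is now a call to \textsc{Cut} that changes $y$. Whenever we reach line 2 or line 3, we have $\bar u_a|z_a-\bar z_a|\le\xi$ for all $a$.

\subsection{Properties of the Potential}

Call a state \emph{regular} if $\Psi\le N$ and $0<s_e\le2N$ for all $e\in E$. In a regular state all terms of $\Psi$ are nonnegative, so $P_i\le N$ and $|z_i|\le Y\sqrt N$. It follows that
\begin{equation}\label{eq:regular}
R_i\le1+\eps,\qquad qP_i\le N^2,\qquad 1\le s_e\le N .
\end{equation}
The last bound uses $s_e\le2+\log(2W)+2Y\sqrt N$. Edges with $s_e>\Lambda$ contribute almost nothing to $P$, because
\begin{equation}\label{eq:far}
e^{2-s/2}\le N^{-4}/s^2\qquad\text{for all }s\ge\Lambda .
\end{equation}

Unlike in \cref{sec:inc}, the gradient of an edge also depends on the other edge with the same tail. The term $\sqrt{f_e}$ in the capacity controls this interaction.

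\begin{lemma}\label{lem:decstable}
Suppose that every vertex was last refreshed in a regular state, and that $\bar u_a|z_a-\bar z_a|\le2\xi$ for all $a$. Then each $P_i$ is within a factor $2$ of $\bar P_i$, and each $s_e$ is within a factor $2$ of $\bar s_e$. Moreover, $u_a\ge\bar u_a/4$ and $|g_a-\bar g_a|\le\kappa\bar u_a/2$ for all $a$.
\end{lemma}
\begin{proof}
For a root edge, $u_i=\bar u_i$ and $|g_i-\bar g_i|\le4\xi\bar u_i$. For $e\in E$ we have $\bar u_e\ge1/\bar s_e$, and so $|z_e-\bar z_e|\le2\xi\bar s_e$. This proves the claim about $s_e$, and it gives $|1/s_e-1/\bar s_e|\le4\xi\bar u_e$.

Fix a vertex $i$. Write $M=qP_i$ and $b_e=e^{z_e}$, so that $f_e=Mb_e$. Let $H=\max\{1,\sqrt{\bar M}\}\le N$. Call $e\in\out(i)$ \emph{near} if $\bar s_e\le\Lambda$, and \emph{far} otherwise.

\textbf{Bounding the change in $P_i$.}
If $e$ is near, then $|z_e-\bar z_e|\le2\xi\Lambda\le1/10$, and so
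\begin{equation}\label{eq:near}
|b_e-\bar b_e|\le2\bar b_e|z_e-\bar z_e|\le4\xi\,\bar b_e/\bar u_e .
\end{equation}
Moreover, $\bar b_e/\bar u_e\le\min\{\bar s_ee^{2-\bar s_e},(\bar b_e/\bar M)^{1/2}\}\le3/H$, because $\bar b_e\le1.1$. If $e$ is far, then \eqref{eq:far} gives $b_e,\bar b_e\le N^{-4}/\bar s_e^2\le\xi/H$. In both cases $|b_e-\bar b_e|\le12\xi/H$. There are at most two out-edges, so $q|R_i-\bar R_i|\le24q\xi/H\le1/10$. Therefore
\[
0.9\le M/\bar M\le1.2,\qquad |M-\bar M|\le48q\xi\sqrt{\bar M}.
\]

\textbf{Bounding the change in $f_e$.}
If $e$ is near, then \eqref{eq:near} and $\sqrt{\bar f_e}\le\bar u_e$ give
\[
|f_e-\bar f_e|\le|M-\bar M|\,\bar b_e+M|b_e-\bar b_e|\le51q\xi\sqrt{\bar f_e}+8\xi\bar f_e/\bar u_e\le60q\xi\,\bar u_e .
\]
Also $f_e\ge\bar f_e/2$, and so $u_e\ge\bar u_e/2$. If $e$ is far, then $f_e,\bar f_e\le2N^{-2}/\bar s_e^2\le\xi/\bar s_e^2$. Hence $|f_e-\bar f_e|\le\xi\bar u_e$ and $\bar u_e\le2/\bar s_e\le4u_e$. In both cases, $|g_e-\bar g_e|\le64q\xi\,\bar u_e\le\kappa\bar u_e/2$.
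\end{proof}

\begin{lemma}\label{lem:decwitness}
In a regular state with $P\ge6m$ and $\rho\le\lambda e^{-1/q}$, there is a vector $\Delta$ whose edge differences $d_a$ satisfy
\[
\sum_ag_ad_a\le-\frac1{2\Lambda}\sum_au_a|d_a|<0 .
\]
\end{lemma}
\begin{proof}
Take $y^*$ from \cref{lem:scaling}(b), put $y_o^*=0$, and mark quantities evaluated at $y^*$ with a star. Then $R_i^*\le1$, $P^*\le m$, $z_e^*\le0$ and $|z_i^*|\le Y$. Let $\Delta=y^*-y$, so that $d_a=z_a^*-z_a$. Since $P\ne P^*$, some $d_a$ is nonzero.

\textbf{Bounding the gain.}
Let $\chi(x)=e^x-1-x$. We have $\sum_{e\in\out(i)}f_e(e^{d_e}-1)=qP_i(R_i^*-R_i)$, and by convexity this is at most $P_i^*-P_i$. Hence
\[
-\sum_ef_ed_e\ge\sum_ef_e\chi(d_e)+P-P^* .
\]
Since $d_e\le s_e$, we have $-d_e/s_e\ge|d_e|/s_e-2$. For a root edge,
\[
-g_id_i=\frac{d_i^2+z_i^2-(z_i^*)^2}{Y^2}\ge\frac{d_i^2}{Y^2}-1\ge\frac{|d_i|}Y-2 .
\]
We add these bounds and use $P-P^*\ge5m$ to get
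\begin{equation}\label{eq:gain}
-\sum_ag_ad_a\ge\sum_{e\in E}\Big(1+f_e\chi(d_e)+\frac{|d_e|}{s_e}\Big)+\sum_{i\in V}u_i|d_i| .
\end{equation}

\textbf{Bounding the norm.}
We use $\chi(x)\ge\min\{x^2,|x|\}/3$. Suppose first that $f_e\ge1$. Then $\sqrt{f_e}\,|d_e|$ is at most $1+f_ed_e^2$, and also at most $f_e|d_e|$. So it is at most $1+3f_e\chi(d_e)$. Suppose next that $f_e<1$. Then $\sqrt{f_e}\le\Lambda/s_e$. This is immediate for $s_e\le\Lambda$, and follows from \eqref{eq:regular} and \eqref{eq:far} for $s_e>\Lambda$. In both cases, $u_e|d_e|$ is at most $2\Lambda$ times the term of $e$ in \eqref{eq:gain}.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:dec}}{the decremental theorem}}

\thmdec*
\begin{proof}
We first show by induction that every state of \cref{alg:dec} is regular. Initially $R_i\le1$ and $2\le s_e\le N$, so $\Psi\le m+m\log(2N)$. The state changes in three ways.

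\begin{enumerate}
\item \emph{An update.} A deletion removes a nonnegative term of $\Psi$ and lowers some $R_i$. A weight decrease lowers some $z_e$, and the bound $s_e\le N$ from \eqref{eq:regular} still applies because $w_e\ge1$. Neither increases $\Psi$.

\item \emph{A step $\Delta$.} \cref{lem:decstable} applies at every point of the segment from $y$ to $y+\Delta$. So $0<s_e\le2N$ on the segment, and $\Psi$ changes by at most
\[
\sum_a\bar g_ad_a+\frac\kappa2\sum_a\bar u_a|d_a|\le-\frac{\kappa\xi}2 .
\]

\item \emph{A decrease of $\lambda$.} Before the decrease, $P\le2\bar P\le24m$. Each $qR_i$ grows by $qR_i(e^{1/q}-1)\le3$, so $P$ grows by a factor of at most $e^3$. Each $s_e\ge1$ drops by $1/q$, which raises its term by at most $1$. Thus $\Psi$ grows by $O(m)$.
\end{enumerate}

The threshold decreases at most $q\log(4W)+1$ times. So the initial value of $\Psi$ and all its increases sum to $O(mq\log N)\le N$. This completes the induction. In particular, all capacities and gradients are in the range required by \cref{thm:cut}.

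\textbf{Correctness.}
By \eqref{eq:regular} and \cref{lem:scaling}(a) with $x_i=e^{y_i}$, we always have $\rho\le(1+\eps)\lambda$. If the threshold drops below $1/2$, then $\rho<1$. Hence $\rho=0$, and it stays so.

Suppose that the algorithm reaches line 3 while $\rho\le\lambda e^{-1/q}$. Then $P\ge\bar P/2>6m$, and \cref{lem:decstable,lem:decwitness} give
\[
\sum_a\bar g_ad_a\le-\Big(\frac1{8\Lambda}-\frac\kappa2\Big)\sum_a\bar u_a|d_a|<-\gamma\kappa\sum_a\bar u_a|d_a| .
\]
So \textsc{Cut} cannot certify. Whenever the algorithm outputs $(1+\eps)\lambda$, we therefore have $\lambda e^{-1/q}<\rho\le(1+\eps)\lambda$. The output lies in $[\rho,e^{2\eps}\rho]$, which suffices after rescaling $\eps$.

\textbf{Running time.}
Since $\Psi\ge0$, the number of steps is $O(mq\log N/(\kappa\xi))=m^{1+o(1)}/\eps^2$. There are at most $m+1$ other calls to \textsc{Cut}. Every returned edge and every update causes one refresh, and each of the $O(q\log N)$ decreases of $\lambda$ causes at most $m$ refreshes. By \cref{thm:cut}, the total time is $m^{1+o(1)}/\eps^2$.
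\end{proof}

\end{document}
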